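# A short proof of the Poisson cohomology formula for scattering-symplectic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Lanius's formula for the Poisson cohomology of a scattering-symplectic manifold. We choose coordinates on the space of forms with poles in which the exterior derivative acts on the higher-order poles by $(a,b)\mapsto(b,0)$. Cocycles and coboundaries can then be read off. The proof also corrects the original explicit isomorphism, in which one summand must be replaced by a quotient. The formula as originally stated follows as an isomorphism of vector spaces.

## 1. Introduction

### Setting

Let $M$ be a manifold of dimension $2n$, and let $Z\subset M$ be a nonempty, properly embedded, coorientable hypersurface. Neither needs to be compact. Fix a defining function $x$ near $Z$ and a tubular neighbourhood $U\subset Z\times\mathbb R$ with second coordinate $x$. Forms on $Z$ are pulled back to $U$ without change of notation.

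In local coordinates $y_i$ on $Z$, the *b-multivector fields* are generated over the smooth functions by $x\partial_x$ and the $\partial_{y_i}$. Dually, the algebra ${}^b\Omega$ of *b-forms* on $U$ is generated by $dx/x$ and the $dy_i$. The *scattering vector fields* are $x$ times the b-vector fields.

A Poisson structure $\pi$ is *(nondegenerate) scattering-Poisson* if it is a nondegenerate scattering bivector. Equivalently, $\omega=\pi^{-1}$ is symplectic on $M\setminus Z$ and $x^2\omega$ is a nondegenerate b-form on $U$. Write

$$
x^2\omega\equiv\frac{dx}{x}\wedge\alpha+\beta \pmod{x\,{}^b\Omega^2},\qquad \alpha\in\Omega^1(Z),\quad \beta\in\Omega^2(Z). \tag{1}
$$

The coefficient of $x^{-3}dx$ in $d\omega=0$ gives $\beta=-d\alpha/2$. Nondegeneracy then says that $\alpha$ is a contact form. Put $\xi=\ker\alpha$ and

$$
\begin{aligned}
\Omega_\xi^k&=\alpha\wedge\Omega^k(Z)=\{a\in\Omega^{k+1}(Z):\alpha\wedge a=0\},\\
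\mathcal K^k&=\ker\big(d\alpha\wedge:\Omega_\xi^k\to\Omega_\xi^{k+2}\big),\\
\mathcal C^k&=\operatorname{coker}\big(d\alpha\wedge:\Omega_\xi^{k-2}\to\Omega_\xi^{k}\big).
\end{aligned}
$$

Forms of negative degree are zero. The Poisson cohomology $H^\bullet_\pi(M)$ is the cohomology of the smooth multivector fields $\mathfrak X^\bullet(M)$ with differential $[\pi,\cdot\,]$.

### Results

Lanius introduced these structures and stated the following result [L, Theorems 1.5 and 3.33].

**Theorem A (Lanius).** *For every $p$ there is an isomorphism of vector spaces*

$$
H^p_\pi(M)\cong H^p(M)\oplus H^{p-1}(Z)\oplus\Omega^{p-1}(Z)\oplus\Omega_\xi^{p-1}\oplus\mathcal K^{p-2}.
$$

We deduce it from a more precise statement.

**Theorem B.** *For every $p$, the explicit map (7) below is an isomorphism*

$$
H^p_\pi(M)\xrightarrow{\ \sim\ } H^p(M)\oplus H^{p-1}(Z)\oplus\Omega^{p-1}(Z)\oplus\mathcal C^{p-1}\oplus\mathcal K^{p-2}.
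$$

The two right-hand sides are identical unless $3\le p\le 2n-1$. In those degrees they are abstractly isomorphic, but the representatives listed in [L] are not independent in cohomology.

Section 2 proves Theorem B. Section 3 deduces Theorem A and explains the correction. Section 4 proves the version that does not depend on $x$.

### Previous work and what is new

The only earlier proof I know is the one in [L]. It constructs a "rigged" Lie algebroid by the Serre–Swan theorem and identifies its de Rham complex with the Poisson complex. It describes this algebroid in Darboux coordinates, which come from a Moser lemma for algebroids. It then divides by the b-forms, solves the cocycle and coboundary equations term by term using the Reeb field, and quotes the Mazzeo–Melrose theorem [M, Proposition 2.49].

We keep Lanius's idea of turning multivector fields into singular forms and expanding in $x$. Two observations replace the rest.

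1. The identity $\partial_x=x^{-1}(x\partial_x)$ tells us directly which singular forms occur. No normal form or auxiliary algebroid is needed.
2. If half of the terms in the expansion are written as exact forms $d(x^{-m}a)$, then $d$ becomes a shift and no equations remain to be solved.

The proof of Theorem B uses only Taylor's theorem and the following standard fact [Li].

> On a symplectic manifold, the algebra isomorphism $\flat$ from multivector fields to forms that extends $X\mapsto\iota_X\omega$ carries $[\pi,\cdot\,]$ to $\pm d$.

This holds because both operators are derivations, and they correspond on functions and on Hamiltonian vector fields.

Lowering the order of a pole by subtracting an exact form is classical. Our logarithmic term is treated as in [MO, §2.1], where the Poisson cohomology of log-symplectic manifolds is computed, building on [GMP]. Expansions in higher-order poles are used for other algebroids in [S, BW].

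## 2. Proof of Theorem B

### Step 1. The Poisson complex as a complex of forms

Since $M\setminus Z$ is dense, $\flat$ identifies the Poisson complex of $M$ with a subcomplex $A^\bullet=\flat\,\mathfrak X^\bullet(M)$ of $\Omega^\bullet(M\setminus Z)$.

The smooth $p$-vector fields on $U$ are exactly the sums $V+\partial_x\wedge W$, where $V$ and $W$ are b-multivector fields of degrees $p$ and $p-1$. Because $x^2\omega$ is a nondegenerate b-form, $\flat$ maps the b-multivector fields of degree $q$ onto $x^{-2q}\,{}^b\Omega^q$. By (1),

$$
\flat(\partial_x)=x^{-3}\,\iota_{x\partial_x}(x^2\omega)\in x^{-3}\alpha+x^{-2}\,{}^b\Omega^1 .
$$

Hence $A^p$ consists of the $p$-forms on $M\setminus Z$ whose restriction to $U\setminus Z$ lies in

$$
x^{-2p}\,{}^b\Omega^p+x^{-2p-1}\,\alpha\wedge{}^b\Omega^{p-1}. \tag{2}
$$

### Step 2. Coordinates in which $d$ is a shift

Let $P^\bullet\supset A^\bullet$ be the complex of forms $\nu$ on $M\setminus Z$ such that $x^r\nu$ extends smoothly over $U$ for some integer $r$. Choose $\chi\in C^\infty(M)$ supported in $U$ and equal to $1$ near $Z$. Put

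$$
u_0=\chi\log|x|,\qquad u_m=\chi\,x^{-m}\quad(m\ge1).
$$

*Every $\nu\in P^p$ is uniquely a finite sum*

$$
\nu=\eta+du_0\wedge c+\sum_{m\ge1}\big(d(u_ma_m)+u_mb_m\big) \tag{3}
$$

*with $\eta\in\Omega^p(M)$, $\ c,a_m\in\Omega^{p-1}(Z)$ and $b_m\in\Omega^p(Z)$.*

Indeed, by Taylor's theorem, near $Z$ the form $\nu$ is uniquely the sum of a smooth form and a finite principal part

$$
\frac{dx}{x}\wedge c+\sum_{m\ge1}x^{-m}\Big(\frac{dx}{x}\wedge a'_m+b'_m\Big)
$$

with coefficients in $\Omega^\bullet(Z)$. The principal part of (3) has

$$
a'_m=-m\,a_m,\qquad b'_m=da_m+b_m, \tag{4}
$$

and this substitution is invertible.

Differentiating (3) shows that, in these coordinates,

$$
d:\ \big(\eta,\ c,\ (a_m,b_m)_m\big)\longmapsto\big(d\eta,\ -dc,\ (b_m,0)_m\big). \tag{5}
$$

### Step 3. Reading off the cohomology

By (2), $\nu$ lies in $A^p$ if and only if $a'_m$ and $b'_m$ vanish for $m>2p+1$ and are multiples of $\alpha$ for $m=2p+1$. Differentiating $\alpha\wedge a=0$ gives $\alpha\wedge da=d\alpha\wedge a$. So, by (4), $A^p$ is defined by the conditions

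$$
\begin{gathered}
a_m=b_m=0\quad\text{for } m>2p+1,\\
a_{2p+1}\in\Omega_\xi^{p-2},\qquad \alpha\wedge b_{2p+1}=-d\alpha\wedge a_{2p+1}.
\end{gathered} \tag{6}
$$

All other coordinates are free.

By (5), the cocycles in $A^p$ are obtained by taking $\eta$ and $c$ closed and setting every $b_m=0$ in (6). The second line of (6) then says that $a_{2p+1}\in\mathcal K^{p-2}$.

Again by (5), the $a$-coordinates of coboundaries are the $b$-coordinates of elements of $A^{p-1}$. By (6) in degree $p-1$, these are free for $m\le 2p-2$ and zero for $m\ge 2p$. For $m=2p-1$ they are exactly the forms $b$ with $\alpha\wedge b\in d\alpha\wedge\Omega_\xi^{p-3}$.

Thus the space of cocycles and the space of coboundaries in degree $p$ are the direct sums of the entries in their respective columns below. Coordinates not listed vanish, and for $p=0$ only the first row is present.

| Coordinate | Cocycles | Coboundaries | Quotient |
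|---|---|---|---|
| $\eta$ | closed | exact | $H^p(M)$ |
| $c$ | closed | exact | $H^{p-1}(Z)$ |
| $a_1,\dots,a_{2p-2}$ | arbitrary | arbitrary | $0$ |
| $a_{2p-1}$ | arbitrary | $\alpha\wedge a_{2p-1}\in d\alpha\wedge\Omega_\xi^{p-3}$ | $\mathcal C^{p-1}$ |
| $a_{2p}$ | arbitrary | $0$ | $\Omega^{p-1}(Z)$ |
| $a_{2p+1}$ | in $\mathcal K^{p-2}$ | $0$ | $\mathcal K^{p-2}$ |

Therefore

$$
[\nu]\longmapsto\big([\eta],\ [c],\ a_{2p},\ [\alpha\wedge a_{2p-1}],\ a_{2p+1}\big) \tag{7}
$$

is an isomorphism. ∎

## 3. Proof of Theorem A

If $p\le2$ or $p\ge2n$, then $d\alpha\wedge\Omega_\xi^{p-3}=0$ for degree reasons. So $\mathcal C^{p-1}=\Omega_\xi^{p-1}$, and Theorem A is Theorem B.

For the other degrees we count dimensions. The smooth sections of a vector bundle over $Z$ form a set of cardinality at most $\mathfrak c=|\mathbb R|$. For $1\le p\le 2n$, the space $\Omega^{p-1}(Z)$ has dimension exactly $\mathfrak c$, since it contains the independent family $(e^{ty_1}\gamma)_{t\in\mathbb R}$ for any nonzero form $\gamma$ compactly supported in a chart. Hence

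$$
\Omega^{p-1}(Z)\oplus\mathcal C^{p-1}\cong\Omega^{p-1}(Z)\oplus\Omega_\xi^{p-1},
$$

because both sides have dimension $\mathfrak c$. Theorem A follows. ∎

**Why the explicit isomorphism needs the cokernel.** The proof in [L] asserts that the forms

$$
\frac{dx}{x^{2p}}\wedge\delta_1-\frac{d\delta_1}{(2p-1)x^{2p-1}}
$$

represent distinct classes as $\delta_1$ ranges over the $(p-1)$-forms along $\xi$. For $n\ge2$, take $p=3$ and $\delta_1=d\alpha$, which is nonzero on $\xi$. The resulting form is

$$
\frac{dx}{x^6}\wedge d\alpha=-d\Big(\frac{dx}{x^3}\wedge\frac{\alpha}{x^3}\Big).
$$

The primitive lies in the space (2) for $p=2$, so this form is a coboundary.

For $3\le p\le 2n-1$, the last three summands in Theorems A and B are the sections of two vector bundles over $Z$ of different ranks. Mutually inverse differential operators exist only between bundles of equal rank, as one sees by comparing the dimensions of the spaces of $k$-jets as $k\to\infty$. So the dimension count above cannot be replaced by an identification through differential operators.

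## 4. The invariant form

Let $\mathcal Z^p$ and $\mathcal B^p$ be the Poisson cocycles and coboundaries. Let $jV$ denote the 1-jet of a multivector field $V$ along $Z$, that is, its class modulo $x^2\mathfrak X^\bullet(U)$. Put

$$
Q^p=j\mathcal Z^p/j\mathcal B^p\quad(p\ge1),\qquad Q^0=0.
$$

Let $N$ be the normal bundle of $Z$, and let $\mathcal I^\bullet\subset\Omega^\bullet(Z)$ be the ideal generated by $\alpha$ and $d\alpha$. Wedging with $\alpha$ identifies $\Omega^k(Z)/\mathcal I^k$ with $\mathcal C^k$.

**Proposition C.** *There is an isomorphism, independent of all choices,*

$$
H^p_\pi(M)\cong H^p(M)\oplus H^{p-1}(Z)\oplus Q^p.
$$

*The space $Q^p$ has a canonical filtration with successive quotients*

$$
\big(\Omega^{p-1}(Z)/\mathcal I^{p-1}\big)\otimes N^{2p-1},\qquad
\Omega^{p-1}(Z)\otimes N^{2p},\qquad
\mathcal K^{p-2}\otimes N^{2p+1},
$$

*where $\otimes N^m$ means that the forms take values in $N^{\otimes m}$. A choice of tubular neighbourhood splits the filtration.*

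*Proof.* The case $p=0$ is Theorem B, so let $p\ge1$.

A cocycle $V$ has $jV=0$ exactly when $\flat V$ lies in $x^2$ times the space (2). As in Step 3, this means that $a_{2p}=a_{2p+1}=0$ and $a_{2p-1}\in\mathcal K^{p-2}$. These conditions leave $\eta$ and $c$ free and force the last three components of (7) to vanish.

The kernel of the surjection $H^p_\pi(M)\to Q^p$ consists of the classes of such cocycles. It is therefore the sum of the first two summands in Theorem B. Hence $Q^p$ is identified with the last three summands, and $[V]\mapsto([\eta],[c],[jV])$ is an isomorphism.

Next we show that $([\eta],[c])$ is independent of choices. By (5), the map

$$
H^p(M)\oplus H^{p-1}(Z)\to H^p(P^\bullet),\qquad([\eta],[c])\mapsto[\eta+du_0\wedge c]
$$

is an isomorphism, and it sends our pair to $[\flat V]$. It suffices to check that this map is independent of choices.

- Changing $\chi$ or $x$ changes $u_0$ by a smooth function $f$ supported in $U$. This changes $du_0\wedge c$ by $d(fc)$. In particular, we may shrink the support of $\chi$.
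- Changing the projection $U\to Z$ changes the pullback of $c$, near $Z$, by an exact form $de$. This changes $du_0\wedge c$ by $-d(du_0\wedge e)$.

Finally, filter $Q^p$ by the images of the cocycles $\nu=\flat V$ for which $x^m\nu$ is a b-form. This condition is independent of choices and says that $a_l=0$ for $l>m$. By the table, the successive quotients are given by $a_m$ for $m=2p-1,\,2p,\,2p+1$, the first taken modulo $\mathcal I^{p-1}$.

By (4), $-ma_m$ is the residue of the b-form $x^m\nu$, that is, its coefficient of $dx/x$ along $Z$. The residue of a b-form is intrinsic. Replacing $x$ by $gx$ therefore multiplies $a_m$ by $g^m|_Z$, so $a_m\otimes(\partial_x)^{\otimes m}$ is a well-defined form with values in $N^{\otimes m}$. ∎

This is the invariant statement of [L, Theorem 3.33], with the same twists by $N$ and with the correction of Section 3. There the third summand is denoted $\mathcal J^1_Z({}^{\mathcal R}\Omega^p_{cl}(M))$. If for $p\ge1$ one reads this symbol as $j\mathcal Z^p$, without dividing by $j\mathcal B^p$, the formula still holds as an isomorphism of vector spaces. Indeed, both $j\mathcal Z^p$ and $Q^p$ have dimension $\mathfrak c$ for $1\le p\le2n$, and both vanish for $p>2n$.

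## 5. Remarks

**Dependence on $\pi$.** By (2), the Poisson complex with its wedge product depends, up to isomorphism, only on $(M,Z,\xi)$. The spaces $\mathcal C^{p-1}$ and $\mathcal K^{p-2}$ are those from which Rumin's contact complex is built [R].

**Other pole orders.** Suppose that $x^k\omega$, rather than $x^2\omega$, is a nondegenerate b-form, for an integer $k\ge1$. Then $\beta=-d\alpha/k$, and (2) and (6) hold with $kp$ in place of $2p$. The surviving polar coordinates are $a_{kp-k+1},\dots,a_{kp+1}$, so the same proof gives

$$
H^p_\pi(M)\cong H^p(M)\oplus H^{p-1}(Z)\oplus\Omega^{p-1}(Z)^{\oplus(k-1)}\oplus\mathcal C^{p-1}\oplus\mathcal K^{p-2}.
$$

## References

[BW] F. Bischoff and A. Witte, *Polynomial degeneration and the Poisson geometry of truncated polynomials*, arXiv:2602.14341.

[GMP] V. Guillemin, E. Miranda and A. R. Pires, *Symplectic and Poisson geometry on b-manifolds*, Adv. Math. 264 (2014), 864–896.

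[L] M. Lanius, *Symplectic, Poisson, and contact geometry on scattering manifolds*, Pacific J. Math. 310 (2021), 213–256; arXiv:1603.02994. Numbering and comments refer to the latest arXiv version.

[Li] A. Lichnerowicz, *Les variétés de Poisson et leurs algèbres de Lie associées*, J. Differential Geom. 12 (1977), 253–300.

[M] R. B. Melrose, *The Atiyah–Patodi–Singer Index Theorem*, A K Peters, 1993.

[MO] I. Mărcuț and B. Osorno Torres, *Deformations of log-symplectic structures*, J. London Math. Soc. 90 (2014), 197–212; arXiv:1307.3277.

[R] M. Rumin, *Formes différentielles sur les variétés de contact*, J. Differential Geom. 39 (1994), 281–330.

[S] G. Scott, *The geometry of $b^k$ manifolds*, J. Symplectic Geom. 14 (2016), 71–95.
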